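\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\KK{{\mathbf K}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Bi-Lipschitz triviality and Whitney conditions]{Bi-Lipschitz triviality and Whitney conditions for non-isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
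\maketitle

\section{Introduction}

\subsection{}
Let $V_t\subset(\CC^n,0)$ be a holomorphic family of reduced hypersurface germs, with total space $\cV$ and parameter axis $T=\{0\}\times\CC$. There are several ways of saying that such a family is equisingular. The Whitney conditions constrain the limits along $T$ of the tangent hyperplanes to $\cV$. Topological triviality does not imply them, by the example of Brian\c con and Speder \cite{BS}. A stronger requirement is that the family be trivialized by bi-Lipschitz homeomorphisms of $\CC^n$. By Mostowski's theorem \cite{Mo}, this holds near a general value of the parameter.

Does bi-Lipschitz triviality imply the Whitney conditions? The answer is immediate when the trivialization is the flow of a Lipschitz vector field. An arbitrary bi-Lipschitz map, however, respects neither limits of tangent spaces, nor linear sections, nor polar varieties.

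\subsection{}
For plane curves the answer is classical. Neumann and Pichon \cite{NP} proved that a family of normal surface singularities with constant Lipschitz geometry is Zariski equisingular, hence Whitney equisingular. In higher dimension, the published results known to us concern the multiplicity, whose constancy is the first numerical consequence of the Whitney conditions. It is preserved by maps with Lipschitz constants close to $1$ \cite{Co}. It is a bi-Lipschitz invariant of analytic sets of dimension at most two \cite{BFS}, but not of those of larger dimension \cite{BFSV}; for the metric Zariski conjecture in dimension four, see \cite{Sa2}. It is constant in $\mu$-constant families of isolated hypersurface singularities \cite{BP}.

\subsection{}
Our main result, Theorem \ref{MT}, answers the question positively for every $n$, provided the singular locus of $V_0$ has dimension at most two. The trivialization need not be subanalytic, its Lipschitz constant is arbitrary, and it is only required to preserve the zero sets.

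If the Whitney conditions fail, then critical points of a general linear form on some linear section of $V_t$ converge to the origin. We magnify the family at their scale and study the complement of $V_t$ with coefficients in a rank one local system of monodromy $2$. The bi-Lipschitz hypothesis forces the limit sheaf to be built from pieces with scalar monodromy at infinity. Linear algebra then shows that a cluster of $d$ critical points has a monodromy determinant of modulus at least $4^d$. A local computation gives $2^d$, a contradiction.

Several ingredients are borrowed. The rescaling of bi-Lipschitz maps is as in \cite{Sa1}. Rank one coefficients on hypersurface complements were studied by Sabbah \cite{Sab}. The comparison of local and global monodromies follows the pattern of L\^e's non-splitting argument \cite{Le}, and the last step of the proof is Teissier's specialization of integral dependence \cite{Te}.

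In section \ref{gen} we allow singular loci of any dimension, under a hypothesis on the singular strata. We do not settle the question without such a hypothesis; Remark \ref{left} says what is missing.

\section{Notations and conventions}

\subsection{Families}\label{fam}
We fix $n\ge2$ and a holomorphic germ $F:(\CC^n\times\CC,0)\to(\CC,0)$ with $F(0,t)=0$. We set $f_t=F(\cdot,t)$, $V_t=f_t^{-1}(0)$, $\cV=F^{-1}(0)$ and $T=\{0\}\times\CC$. The germ $f_0$ is assumed to be reduced.

The family is \emph{bi-Lipschitz trivial} if there is a germ of homeomorphism $h(x,t)=(h_t(x),t)$ of $(\CC^{n+1},0)$ such that $h_t(0)=0$, $h(\cV)=V_0\times\CC$, and the maps $h_t$ are bi-Lipschitz with a constant independent of $t$. After composing with $h_0^{-1}$, we assume $h_0={\rm id}$.

\subsection{Nearby cycles}\label{near}
Sheaves are sheaves of complex vector spaces, and complexes are bounded and constructible in the complex analytic sense. We write $\chi(\cA)$ for the stalkwise Euler characteristic of $\cA$. We write $\psi_g$ and $\phi_g$ for the nearby and vanishing cycle functors, without shift. They commute with proper direct images, and they preserve perversity up to shift \cite{KS}.

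Suppose $\cA$ is constructible for a Whitney stratification in which $g^{-1}(0)$ is a union of strata. If a submanifold is transversal at $y\in g^{-1}(0)$ to the stratum of $y$, then near $y$ restriction to this submanifold commutes with $\psi_g\cA$ and with its monodromy \cite[\S4.3]{Sch}.

\subsection{Micro-supports}\label{micro}
We write $\MS(\cA)$ for the micro-support. We use its behaviour under proper direct images and non-characteristic inverse images \cite[\S5.4]{KS}, together with the following facts. In (1)--(3), $\cA$ is perverse up to shift.
\begin{enumerate}
\item $\MS(\cA)$ is the support of the characteristic cycle of $\chi(\cA)$. If $\chi(\cA)$ is constant on the strata of a Whitney stratification, then $\MS(\cA)$ lies in the union of their conormal bundles \cite[Ch.~IX, X]{KS}.
\item If $\phi_{g-c}\cA=0$ for all $c$, then the graph of $dg$ does not meet $\MS(\cA)$ \cite{Ma}.
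\item On a product $Y\times\CC$ with coordinate $s$, the set $\MS(\psi_s\cA)$ consists of the limits of the $T^*Y$-components of points of $\MS(\cA)$, as $s\to0$ with $s\ne0$ \cite{Gi}, \cite{BMM}.
\item The projectivization of $\MS(\phi_F\CC)$ is the exceptional divisor of the blow-up of the Jacobian ideal of $F$. It contains the part of the projectivization of $\MS(\CC_{\cV})$ which lies over $\Sing\cV$ \cite{BMM}, \cite{PP}.
\end{enumerate}

\subsection{Canonical filtrations}\label{can}
We denote by $E$ the affine space $\CC^n\subset\PP^n$, with coordinates $w$, and by $H_\infty$ its complement. Consider finitely many algebraically constructible sheaves, or functions, on $E$. Put $Z_0=E\setminus\{0\}$. Let $Z_{i+1}$ be the set of points of $Z_i$ having no neighbourhood in $Z_i$ on which all of them are locally constant.

Take an adapted Whitney stratification with connected strata. By local triviality along strata, $Z_{i+1}$ is a closed union of strata, and it contains no stratum which is open in $Z_i$. Hence the $Z_i$ form a finite filtration of $E\setminus\{0\}$ by closed algebraic subsets. We call it the \emph{canonical filtration}. It is preserved by homeomorphisms, and it does not change under extension of the coefficient field.

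\section{Rescaled limits}

\subsection{}\label{resc}
Let $m,p\ge1$ be integers and let $\cA$ be a complex near the origin of $\CC^{n+1}$. Let $X_m\subset\CC^{n+1}\times\PP^n$ be the closure of the graph of
$$(x,s)\longmapsto w=x/s^m\in E .$$
Pull $\cA$ back to $X_m$ by $t=s^p$, apply $\psi_s$, and restrict to $\{0\}\times\PP^n$. This gives a complex $\cA^{m,p}$ on $\PP^n$, which is algebraically constructible by Chow's theorem. Over $E$, it is the complex of nearby cycles of the inverse image of $\cA$ under $(w,s)\mapsto(s^mw,s^p)$.

When $\cA=\cA_0\boxtimes\CC$, the restriction of $\cA^{m,p}$ to $E$ is the Verdier specialization $\Sp\cA_0$ at the origin \cite{Ve2}. Its canonical filtration consists of cones. Here and below, a cone is a set stable under $\CC^\times$.

\begin{lem}\label{limit}
Let $\cA$ and $\cB$ be complexes on a neighbourhood of $E\times\{0\}$ in $E\times\CC$, and let $s_i>0$ tend to $0$. Let $g_i$ be uniformly bi-Lipschitz embeddings into $E$ of balls centred at $0$, of radii tending to infinity, with $g_i(0)=0$. Assume that $\cA|_{s=s_i}\simeq g_i^{-1}(\cB|_{s=s_i})$ on these balls, and that $g_i\to g$ locally uniformly. Then $g$ is a bi-Lipschitz homeomorphism of $E$, and there is a field extension $\KK$ of $\CC$ such that, for all $k$,
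$$\cH^k(\psi_s\cA)\otimes\KK\simeq g^{-1}\cH^k(\psi_s\cB)\otimes\KK .$$
\end{lem}

\begin{proof}
By invariance of domain, the images of the $g_i$ contain arbitrarily large balls. So $g$ is onto, and $g_i^{-1}\to g^{-1}$ locally uniformly.

Choose a non-principal ultrafilter $\omega$ on the indices, and let $\KK$ be the corresponding ultrapower of $\CC$. Let $\cA^k_\omega$ be the sheaf associated with the presheaf which assigns to a bounded open set $O$ the ultraproduct $\prod_\omega H^k(O\times\{s_i\},\cA)$. The sheaf $\cH^k(\psi_s\cA)$ is associated with the presheaf $O\mapsto\varinjlim_{\eta}H^k(O\times(0,\eta),\cA)$. Restriction therefore defines a morphism
$$\cH^k(\psi_s\cA)\otimes\KK\longrightarrow\cA^k_\omega .$$
If $O$ is a small ball centred at $w$ and $i$ is large, then $H^k(O\times\{s_i\},\cA)$ is the finite dimensional stalk $\cH^k(\psi_s\cA)_w$. Hence this morphism is an isomorphism. The same holds for $\cB$.

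If $O'$ is relatively compact in $O$, then $g_i(O')\subset g(O)$ and $g(O')\subset g_i(O)$ for large $i$. The resulting restriction maps define mutually inverse morphisms between $\cA^k_\omega$ and $g^{-1}\cB^k_\omega$.
\end{proof}

\subsection{}\label{sheaves}
From now on the family is assumed to be bi-Lipschitz trivial. Let $\cL$ be the rank one local system on $\CC^\times$ with monodromy $2$, extended by zero to $\CC$. We set
$$\cK=F^{-1}\cL,\qquad \cK_t=f_t^{-1}\cL,\qquad \Phi=\phi_F\CC .$$
These complexes are perverse up to shift, and so are the restrictions of $\cK_t$ to linear subspaces.

By means of $h$, the complement of $\cV$ retracts by deformation onto the complement of $V_0$. On the complement of $\cV$, the maps $F$ and $f_0(h_t(x))$ to $\CC^\times$ are therefore homotopic. This has two consequences. First,
\begin{equation}\label{triv}
\cK\simeq h^{-1}(\cK_0\boxtimes\CC).
\end{equation}
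Second, a Milnor fibre is homotopy equivalent to the infinite cyclic cover of the local complement, so
\begin{equation}\label{trivbis}
\chi(\Phi)(x,t)=\chi(\phi_{f_0}\CC)(h_t(x)).
\end{equation}

Fix $m$ and $p$. By the Arzel\`a--Ascoli theorem, for some sequence $s_i>0$ tending to $0$ the maps
$$g_i(w)=s_i^{-m}\,h_{s_i^p}(s_i^mw)$$
converge locally uniformly. Let $g$ be their limit. By (\ref{triv}) and Lemma \ref{limit}, $g$ maps the canonical filtration of the cohomology sheaves of $\cK^{m,p}$ onto that of $\Sp\cK_0$.

\subsection{}\label{pieces}
Let $S$ be a connected component of one of the differences $Z_i\setminus Z_{i+1}$ in the canonical filtration of $\cK^{m,p}$. Take an irreducible constituent of one of the local systems $\cH^k(\cK^{m,p})|_S$, and extend it by zero to $\PP^n$. We call the finitely many sheaves so obtained the \emph{pieces} of $\cK^{m,p}$. Thus $\cK^{m,p}$ is an iterated extension of shifts of its pieces and of a complex supported on $\{0\}\cup H_\infty$.

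For a piece $P$, let $\widetilde P$ be its inverse image under the map
$$\PP^n\times\CC^\times\longrightarrow\PP^n,\qquad (w,u)\longmapsto w/u,$$
and set $P_\infty=\psi_u\widetilde P$.

\begin{prop}\label{scalar}
On $\PP^n\setminus\{0\}$, the complex $P_\infty$ is a sheaf in degree $0$, and its monodromy is multiplication by a scalar.
\end{prop}

\begin{proof}
The space $\PP^n\setminus\{0\}$ is the normal bundle of $H_\infty$, and on it $P_\infty$ is the Verdier specialization of $P$ along $H_\infty$. Hence $P_\infty|_{H_\infty}=P|_{H_\infty}=0$ \cite{Ve2}.

On $E$ we have $P=g^{-1}Q$, where $Q$ is the extension by zero of an irreducible local system on the connected algebraic cone $g(S)$. The sheaf $Q$ is isomorphic to its inverse image under any positive homothety. For $u>0$, it follows that $\widetilde P|_u$ is the inverse image of $Q$ under $w\mapsto u\,g(w/u)$. These maps are uniformly bi-Lipschitz, so they converge to some $g'$ along a sequence $u_i\to0$.

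By Lemma \ref{limit}, $P_\infty|_E$ is concentrated in degree $0$ and becomes isomorphic to $g'^{-1}Q$ over an extension $\KK$. An irreducible complex local system is absolutely irreducible. Hence every endomorphism of $P_\infty|_E$ is scalar.
\end{proof}

\subsection{}\label{condC}
The singular locus enters our argument only through the following condition.

\medskip
\noindent(C)\quad\emph{For all $m,p\ge1$ and all $(w,\xi)\in\MS(\Phi^{m,p}|_E)$, one has $\xi(w)=0$.}
\medskip

\begin{prop}\label{conic}
If $\dim\Sing V_0\le2$, then condition {\rm (C)} holds.
\end{prop}

\begin{proof}
Apply closures and Boolean operations to the level sets of $\chi(\Phi)$. By (\ref{trivbis}), this expresses $\chi(\Phi)$ as an integral combination of indicator functions of closed analytic sets $A=h^{-1}(A_0\times\CC)$, with $A_0\subset\Sing V_0$. Applying Lemma \ref{limit} to the sheaves $\CC_A$, we obtain on $E$
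\begin{equation}\label{chig}
\chi(\Phi^{m,p})=\chi(\Sp\phi_{f_0}\CC)\circ g .
\end{equation}
The function $\chi(\Sp\phi_{f_0}\CC)$ is $\CC^\times$-invariant and is supported on the tangent cone of $\Sing V_0$.

Let $(Z_i)$ be the canonical filtration of $\chi(\Phi^{m,p})$, and let $Y$ be an irreducible component of the closure in $E$ of some $Z_i$ with $i\ge1$. Homeomorphisms between complex analytic sets preserve irreducible components \cite[Appendix]{GL}. By (\ref{chig}), $g(Y)$ is thus an irreducible algebraic cone of dimension at most two.

For sets of dimension at most two, the multiplicity at a point is invariant under bi-Lipschitz homeomorphisms, and the degree is invariant under bi-Lipschitz homeomorphisms at infinity \cite{BFS}. Therefore
$${\rm mult}_0Y={\rm mult}_0\,g(Y)=\deg g(Y)=\deg Y .$$
An irreducible affine variety whose multiplicity at $0$ equals its degree is a cone. So all the $Z_i$ are cones, and $\chi(\Phi^{m,p})$ is $\CC^\times$-invariant. It is then constant on the strata of a $\CC^\times$-stable Whitney stratification. The Euler vector field is tangent to these strata, and \ref{micro}(1) gives (C).
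\end{proof}

\section{Statement of the main result}

\subsection{}
We keep the notation of \ref{fam}. Consider the condition that, for some constant $C$,
\begin{equation}\label{w}
\Bigl|\frac{\partial F}{\partial t}(x,t)\Bigr|\le C\,|x|\,\Bigl|\frac{\partial F}{\partial x}(x,t)\Bigr|\qquad\text{for all }(x,t)\in\cV\text{ near }0 .
\end{equation}
It implies Verdier's condition (w), and hence Whitney's conditions (a) and (b), for the pair $(\cV_{\rm reg}\setminus T,\,T)$ \cite{Ve1}.

\begin{theorem}\label{MT}
Let $V_t\subset(\CC^n,0)$ be a bi-Lipschitz trivial family of reduced hypersurfaces, with $\dim\Sing V_0\le2$. Then {\rm(\ref{w})} holds. In particular, the smooth part of $\cV$ satisfies the Whitney conditions along $T$.
\end{theorem}

\section{Proof of Theorem \ref{MT}}\label{proof}

\subsection{}
In this section we use only bi-Lipschitz triviality and condition (C). The latter holds by Proposition \ref{conic}. Since (\ref{w}) is clear when $f_0$ is smooth at $0$, we assume that $f_0$ has order at least $2$.

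Set $\Lambda=\MS(\cK)$, and write covectors on $\CC^n\times\CC$ as $\xi+\theta\,dt$. We have $\chi(\cK)=1-\chi(\CC_\cV)$, so $\Lambda$ is the union of the zero section and $\MS(\CC_\cV)$. By (\ref{triv}), the function $t$ has no vanishing cycles on $\cK$. Hence \ref{micro}(2) gives a constant $C_0$ such that
\begin{equation}\label{nc}
|\theta|\le C_0|\xi|\qquad\text{on }\Lambda\text{ near the origin.}
\end{equation}
The image of $\Lambda\cap\{t=0\}$ in $T^*\CC^n$ is then closed, conic, analytic and isotropic. We choose a Whitney stratification $\cS$ of $(\CC^n,0)$, adapted to $V_0$ and $\{0\}$, whose conormal bundles contain this image.

\subsection{}\label{Gamma}
Let $\Gamma$ be the normalization of the closure of the graph of $([x],[dF])$ over $\cV_{\rm reg}\setminus T$. It has pure dimension $n$, and the inverse image $\Gamma_T$ of $T$ is a divisor. We call a component of $\Gamma_T$ \emph{vertical} if it lies over the origin, and \emph{horizontal} otherwise. By (\ref{nc}), there is a morphism
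$$\gamma=([x],[\partial F/\partial x]):\Gamma\longrightarrow\PP^{n-1}\times\check\PP^{n-1},$$
and it is finite on the fibre over the origin.

\subsection{}\label{coord}
Given linear coordinates on $\CC^n$, set $H_j=\{x_{j+1}=\dots=x_n=0\}$. For $z\in\CC$, let $L_{j,z}\subset\PP^n$ be the closure of $\{w\in H_j: w_j=z\}$. Set $N_j=\PP(H_j)\times\PP(H_{j-1}^\perp)$.

For each $(m,p)$, fix a Whitney stratification of $X_m$ near $\{0\}\times\PP^n$. We take it adapted to the inverse image of $\cK$, to $\{s=0\}$, to $\{0\}\times\PP^n$ and $H_\infty$, and to the pieces of $\cK^{m,p}$. For each piece $P$, fix a Whitney stratification of $\PP^n\times\CC$ adapted to $\widetilde P$ and to $\{u=0\}$. Together these induce countably many stratifications of $\PP^n$. We choose the coordinates so that, for all $j$:
\begin{enumerate}
\item Away from $0$, $H_j$ is transversal to $\cS$ and to the strata in $E$ of all these stratifications of $\PP^n$.
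\item $L_{j,1}$ is transversal to all these stratifications of $\PP^n$.
\item In a fixed log resolution of $f_0$ and the maximal ideal, the strict transform of $H_j$ is transversal to the normal crossing divisor.
\item $\gamma^{-1}(N_j)$ meets the vertical components of $\Gamma_T$ in finite sets, and does not meet the horizontal ones over the origin.
\end{enumerate}
By the Bertini--Kleiman theorem, almost all coordinates have these properties. For (4), note that ${\rm GL}_n$ has two orbits on $\PP^{n-1}\times\check\PP^{n-1}$, and that $N_j$ meets each of them in codimension $n-1$.

We say that $(x,t)$ is \emph{$j$-critical} if $x\in H_j\setminus\{0\}$ and some non-zero covector $\xi+\theta\,dt$ of $\Lambda$ at $(x,t)$ satisfies $\xi|_{H_{j-1}}=0$.

\begin{lem}\label{crit}
Near the origin, the $j$-critical points form finitely many punctured branches, possibly none. Each has a parametrization
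$$t=s^p,\qquad x=s^mw(s),\qquad\text{with } w_j(0)\ne0 .$$
At every $j$-critical point, $V_t$ is smooth and transversal to $H_j$.
\end{lem}

\begin{proof}
The union of $T$ and the set of $j$-critical points is analytic. Suppose $(x,0)$ is $j$-critical, with $x$ in a stratum $S$ of $\cS$. Since $H_j$ is transversal to $S$, the point $x$ is critical for $x_j$ on $S\cap H_j$. Near the origin this forces $x_j=0$, by curve selection. That contradicts the transversality of $H_{j-1}$ to $S$. So the set is finite over the $t$-axis, and its branches can be parametrized as stated, with $w(0)\ne0$.

Along a branch, choose covectors as in the definition, with $|\xi|=1$. Let $\bar\xi$ be any limit of $\xi$ as $s\to0$. By \ref{micro}(3), $(w(0),\bar\xi)$ lies in $\MS(\cK^{m,p})$. Since $\bar\xi$ vanishes on $H_{j-1}$, property \ref{coord}(1) gives $w(0)\notin H_{j-1}$ and $\bar\xi|_{H_j}\ne0$. In particular $\bar\xi(w(0))\neq0$.

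If the branch were contained in $\Sing\cV$, then \ref{micro}(4) and \ref{micro}(3) would put $(w(0),\bar\xi)$ in $\MS(\Phi^{m,p})$. This is excluded by (C). So for small $s\neq0$ the branch lies in $\cV_{\rm reg}$, the covector $\xi$ is proportional to $df_t$, and $\xi|_{H_j}\ne0$.
\end{proof}

The following lemma is a variant of the rank count in Scott's inequality \cite{Sc}.

\begin{lem}\label{linalg}
Let $M_1,\dots,M_r$ be automorphisms of a finite dimensional complex vector space $W$. Let $d_i$ be integers with $\rk(M_i-1)\le d_i$ and $\sum d_i\le\dim W$. Assume $W$ has a filtration, stable under all the $M_i$, such that $M=M_1\cdots M_r$ acts on each graded piece by a scalar of modulus at least $4$. Then $|\det M_i|\ge4^{d_i}$ for every $i$.
\end{lem}

\begin{proof}
Let $W_\alpha$ be the graded pieces and $\lambda_\alpha$ the scalars. Let $d_{i\alpha}$ be the rank of $M_i-1$ on $W_\alpha$. Then
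$$\sum_\alpha d_{i\alpha}\le d_i,\qquad \dim W_\alpha=\rk\bigl((M-1)|_{W_\alpha}\bigr)\le\sum_id_{i\alpha}.$$
Since $\sum d_i\le\dim W$, all these inequalities are equalities.

Fix $i$. The subspace of $W_\alpha$ fixed by all $M_k$ with $k\ne i$ has dimension at least $d_{i\alpha}$. On it, $M_i$ acts by $\lambda_\alpha$, because $M_iM_{i+1}\cdots M_rM_1\cdots M_{i-1}=\lambda_\alpha$ on $W_\alpha$. The fixed space of $M_i$ in $W_\alpha$ has codimension $d_{i\alpha}$. Hence $\det M_i=\prod_\alpha\lambda_\alpha^{d_{i\alpha}}$.
\end{proof}

\subsection{}\label{GM}
For $1\le j\le n$, let $a_j$ be the Euler characteristic of the stalk at the origin of $\phi_t(\cK|_{H_j\times\CC})$. By (\ref{triv}), $a_n=0$.

Fix $j\ge2$ and write $H_j=H_{j-1}\times\CC$, with last coordinate $x_j$. Let $B$ be a small closed ball in $H_{j-1}$ whose boundary is transversal to $\cS$. Then $R\Gamma(B,\cK_0)=(\cK_0)_0=0$. Choose a small disc $D$ for $x_j$, and then a small disc $\Delta$ for $t$. Let $\cG$ be the derived direct image of $\cK$ under the projection
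$$B\times D\times\Delta\longrightarrow D\times\Delta,$$
and let $\cG_t$ be its restriction to $D\times\{t\}$.

By (\ref{nc}), this projection is non-characteristic for the restriction of $\cK$, including along $\partial B$, except on $T$ and at the $j$-critical points. Elsewhere it has no vanishing cycles after any base change to a disc. In particular, $\cG$ is locally constant outside $\{x_j=0\}$ and the image of the $j$-critical points. As $\cG_{(0,0)}=0$, proper base change gives, for small $t\ne0$,
\begin{equation}\label{aj}
\chi(D,\cG_t)=a_j,\qquad \chi\bigl((\cG_t)_0\bigr)=a_{j-1}.
\end{equation}

For $x$ equal to $0$ or $j$-critical, let $\Phi_x$ be the stalk at $x$ of the vanishing cycles of the function $x_j$ on $\cK_t|_{H_j}$. These vanishing cycles have finite support, so by perversity $\Phi_x$ is concentrated in degree $j-1$. Let $d_x$ be its dimension. Taking $t=0$, we see that the general stalk of $\cG$ is also concentrated in degree $j-1$. We denote it by $W$. Additivity of the Euler characteristic and (\ref{aj}) give, for small $t\ne0$,
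\begin{equation}\label{count}
\sum_xd_x-\dim W=(-1)^ja_j .
\end{equation}

\begin{lem}\label{eigen}
Let $t\ne0$ be small. Consider the monodromy of $W$ along the boundary of a disc $D'\subset D$, this boundary avoiding $0$ and the critical values. Let $d$ be the sum of the $d_x$ with $x_j\in D'$.
\begin{enumerate}
\item The monodromy differs from the identity by a map of rank at most $d$.
\item If $0\notin D'$, its determinant has modulus $2^d$. Moreover $d_x\ge1$ at every $j$-critical point.
\item If $D'$ contains $0$ and all critical values, its eigenvalues have modulus at least $4$.
\end{enumerate}
\end{lem}

\begin{proof}
Around a single critical value, the monodromy minus the identity factors through the sum of the corresponding $\Phi_x$. By the long exact sequence of vanishing cycles, its determinant on $W$ equals its determinant on that sum. This proves (1) and reduces (2) to a local computation.

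By Lemma \ref{crit}, near a $j$-critical point there are coordinates $(y,y')$ on $H_j$ in which $V_t\cap H_j=\{y=0\}$ and $x_j={\rm const}+y+q(y')$. Here $q$ has an isolated critical point, and $\cK_t|_{H_j}\simeq y^{-1}\cL$. By the Thom--Sebastiani formula, $\Phi_x$ is the vanishing cohomology of $q$, with its monodromy multiplied by $2$. The eigenvalues of the monodromy of $q$ are roots of unity, which proves (2).

In (3), the monodromy is conjugate to that of $\psi_{x_j}(\cK_0|_{H_j})_0$. We compute this on the resolution $\pi$ of $H_j$ given by \ref{coord}(3). A point of $\pi^{-1}(0)$ lies on a component $\{y_1=0\}$ of $\pi^{-1}(0)$. Let $a$ and $b$ be the orders of $x_j$ and $f_0$ along this component. Since $a$ is also the order of the maximal ideal, we have $b\ge2a$.

Choose local coordinates in which $x_j$ is a monomial. Rotation of $y_1$ by the angle $2\pi/a$ induces the monodromy on the stalk of the nearby cycles, and its $a$-th power is multiplication by $2^b$. So the eigenvalues on every stalk have modulus at least $4$. The same then holds on the hypercohomology of $\pi^{-1}(0)$.
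\end{proof}

\subsection{}\label{clusters}
Suppose that $j$-critical points accumulate at the origin. Parametrize all their branches with a common $p$, and let $m$ be the smallest of the exponents in Lemma \ref{crit}. On each branch, $x_j/s^m$ has a finite limit, and at least one of these limits is non-zero.

Write $L_z=L_{j,z}$. Let $\Sigma\subset\CC$ consist of $0$, these limits, and the values $z$ for which $L_z$ is not transversal to the stratification of $\PP^n$ attached to $(m,p)$. By \ref{coord}(2), $\Sigma$ is finite. Let $U$ be a large open disc from which small disjoint closed discs $D_v$, centred at the points $v\in\Sigma$, have been removed.

The inverse image $\cG'$ of $\cG$ under $(z,s)\mapsto(s^mz,s^p)$ is locally constant for $z\in U$ and $s\ne0$ small. For such an $s$, this makes $W$ a representation of $\pi_1(U)$.

\begin{lem}\label{filtr}
The representation $W$ has a filtration on whose graded pieces the outer boundary loop of $U$ acts by scalars.
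\end{lem}

\begin{proof}
The representation is the one defined by $\cH^{j-1}(\psi_s\cG')$. By proper base change, $\psi_s\cG'$ is the direct image of a complex of nearby cycles on $B\times U$. On $(B\setminus\{0\})\times U$, this complex is the inverse image of $\cK_0$, by \ref{GM}. Since $R\Gamma_c(B\setminus\{0\},\cK_0)=0$, only its restriction to $\{0\}\times U$ contributes.

The space $\{(x,s,w,z)\in X_m\times U: w\in L_z\}$ maps properly onto $\{(x,s,z):x\in H_j,\ x_j=s^mz\}$. This map is an isomorphism over $s\ne0$, and its fibre over $(0,0,z)$ is $L_z$. For $z\in U$, the subspace $L_z$ is transversal to the strata, so \ref{near} applies. It yields
$$\psi_s\cG'\simeq R\rho_*\bigl(\cK^{m,p}|_\Pi\bigr)\big|_U,$$
where $\Pi=\{(w,z)\in\PP^n\times\CC:w\in L_z\}$ and $\rho(w,z)=z$.

We now use the decomposition of $\cK^{m,p}$ in \ref{pieces}. For $z\in U$, the subspace $L_z$ avoids $0$, and $L_z\cap H_\infty$ does not depend on $z$. So the part supported on $\{0\}\cup H_\infty$ contributes constant sheaves.

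A piece $P$ contributes $R\rho_*(P|_\Pi)$, which is locally constant outside $\Sigma$ by transversality. Its stalk at $z=1/u$ is $R\Gamma(L_1,\widetilde P|_u)$. By \ref{coord}(2) and \ref{near}, its nearby cycles at $u=0$ are $R\Gamma(L_1,P_\infty)$. Their monodromy is scalar by Proposition \ref{scalar}.

The long exact cohomology sequences now filter $W$ by subquotients of representations on which the outer loop is scalar.
\end{proof}

\begin{prop}\label{nocrit}
For $1\le j\le n$, there are no $j$-critical points near the origin.
\end{prop}

\begin{proof}
We prove by descending induction on $j$ that $a_j=0$ and that there are no $j$-critical points. We know that $a_n=0$.

Let $j\ge2$, assume $a_j=0$, and suppose we are in the situation of \ref{clusters}. For $v\in\Sigma$, let $M_v$ be the monodromy of $W$ around $D_v$. Choose the paths so that the product of the $M_v$ is the outer monodromy. Let $d(v)$ be the sum of the $d_x$ with $x_j/s^m\in D_v$.

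By (\ref{count}), $\sum d(v)=\dim W$. Lemma \ref{filtr} and parts (1) and (3) of Lemma \ref{eigen} give the other hypotheses of Lemma \ref{linalg}. Therefore $|\det M_v|\ge4^{d(v)}$ for all $v$. However, some $v\ne0$ is the limit of a branch. For this $v$, Lemma \ref{eigen}(2) gives $d(v)\ge1$ and $|\det M_v|=2^{d(v)}$. This is a contradiction.

Thus there are no $j$-critical points, and $\cG_t$ is locally constant on $D\setminus\{0\}$. Then $R\Gamma(D,\cG_t)=(\cG_t)_0$, and (\ref{aj}) gives $a_{j-1}=a_j=0$.

Finally, $1-a_1$ is the number of points of $V_t\cap H_1$ near $0$. So $a_1=0$ means that there are no $1$-critical points.
\end{proof}

\subsection{}
It remains to deduce (\ref{w}). Suppose $\Gamma_T$ has a vertical component $A$. It has dimension $n-1$ and is finite over $\PP^{n-1}\times\check\PP^{n-1}$. One of its bidegrees is therefore positive, so $A$ meets $\gamma^{-1}(N_j)$ for some $j$.

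At a point of this intersection, $\gamma^{-1}(N_j)$ has dimension at least $1$, since it is defined in $\Gamma$ by $n-1$ equations. By \ref{coord}(4), the point is isolated in $\gamma^{-1}(N_j)\cap\Gamma_T$. Hence $\gamma^{-1}(N_j)$ contains nearby points with $x\ne0$. These give $j$-critical points, contrary to Proposition \ref{nocrit}. So all components of $\Gamma_T$ are horizontal.

Near any point of $\Gamma$ over the origin, there are indices $a$ and $b$ such that $|x|/|x_a|$ and $|\partial F/\partial x|/|\partial F/\partial x_b|$ are bounded. By (\ref{nc}), the meromorphic function
$$\frac{\partial F/\partial t}{x_a\,\partial F/\partial x_b}$$
has no poles outside $\Gamma_T$. Condition (w) holds on a dense open subset of $T$ \cite{Ve1}, so the function has no pole along a horizontal component either. Since $\Gamma$ is normal, it is holomorphic. The fibre of $\Gamma$ over the origin is compact, and (\ref{w}) follows. \qed

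\section{Applications to polar multiplicities}

\subsection{}
By Teissier's theorem \cite{Te}, the Whitney conditions for $(\cV_{\rm reg}\setminus T,T)$ are equivalent to the constancy along $T$ of the multiplicities of the general local polar varieties of $\cV$. The local Euler obstruction is the alternating sum of these multiplicities \cite{LT}. Theorem \ref{MT} therefore has the following consequence.

\begin{cor}
Let $V_t\subset(\CC^n,0)$ be a bi-Lipschitz trivial family of reduced hypersurfaces with $\dim\Sing V_0\le2$. Then all polar multiplicities of $\cV$, and its local Euler obstruction, are constant along $T$ near the origin. \qed
\end{cor}

\section{Singular loci of arbitrary dimension}\label{gen}

\subsection{}
We now drop the bound on $\dim\Sing V_0$. It was used only in Proposition \ref{conic}, so any other proof of condition (C) leads to the same conclusion.

\begin{theorem}\label{MTbis}
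Let $V_t\subset(\CC^n,0)$ be a bi-Lipschitz trivial family of reduced hypersurfaces. Then {\rm(\ref{w})} holds under either of the following hypotheses.
\begin{enumerate}
\item The set $\Sing\cV$ has a Whitney stratification, with $T$ as a stratum, on whose strata the Euler characteristic of the Milnor fibre of $F$ is constant.
\item In the canonical filtration $(Z_i)$ of the function $\chi(\Sp\phi_{f_0}\CC)$, every irreducible component of the closure of a $Z_i$ is a linear space or has dimension at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
By section \ref{proof}, it suffices to check (C).

Assume (1). By \ref{micro}(1), $\MS(\Phi)$ lies in the conormal bundles of the strata. Whitney's conditions along $T$ give $\theta=o(|\xi|)$ and $\xi(x)=o(|x|\,|\xi|)$ on these bundles, as $(x,t)\to0$. Condition (C) now follows from \ref{micro}(3).

Assume (2). We follow the proof of Proposition \ref{conic}. The only new case is that of a component $Y$ for which $g(Y)$ is linear. A complex algebraic set which is bi-Lipschitz homeomorphic to a Euclidean space is an affine subspace \cite{FS}. Since $0\in Y$, the set $Y$ is again a cone.
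\end{proof}

Hypothesis (1) says nothing about the position of the smooth part of $\cV$ relative to the strata. It holds, for instance, in the following family.

\begin{cor}
Let $q(u_1,\dots,u_k)$ be any non-zero holomorphic germ of order at least two. The family of hypersurfaces
$$z^5+tzy^6+y^7x+x^{15}+q(u)=0$$
in $\CC^{k+3}$ is topologically trivial, but not bi-Lipschitz trivial.
\end{cor}

\begin{proof}
The first four terms form the Brian\c con--Speder family \cite{BS}. It consists of weighted homogeneous isolated singularities with fixed weights, so it is topologically trivial as a family of functions. The same is then true of its sum with $q$.

The singular locus of the total space is the product of $T$ with the critical locus of $q$. By the Thom--Sebastiani formula, the Euler characteristic of the Milnor fibre at its points does not depend on $t$. So hypothesis (1) of Theorem \ref{MTbis} holds. On the other hand, (\ref{w}) already fails on $\{u=0\}$, by \cite{BS}.
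\end{proof}

\begin{remark}\label{left}
To remove all hypotheses on the singular locus, it would be enough to prove the following statement: an irreducible affine variety $Y\ni0$ which is bi-Lipschitz homeomorphic to a complex cone, by a map sending $0$ to the vertex, is itself a cone. We have used this for dimension at most two and for linear cones, and we do not prove it in general.
\end{remark}

\end{document}
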